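\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathsf{Cat}}
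\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\PH}{\mathbf{P}\mathsf{H}}
\newcommand{\PS}{\mathbf{P}\mathsf{S}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\ho}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\qbu}{\mathrm{qbu}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Th}{Th}
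\DeclareMathOperator{\gys}{gys}

\begin{document}

\title{Desuspension and coherence of the $\bP^1$-motivic Gysin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tang's Gysin map exists in his category of unstable motivic spaces after a single suspension, and that this suspension is necessary over every nonempty base. Without inverting $\bP^1$, we also prove that the Gysin map is unique and composes coherently along chains of quasismooth closed immersions of any length.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The category $\MS_S$ of \emph{motivic spectra} of Annala--Hoyois--Iwasa \cite{AHI25} is built by imposing blowup excision on sheaves of spectra and inverting $\bP^1$. Since $\bA^1$ is not contracted, it contains theories such as Hodge and prismatic cohomology. For the same reason, the purity theorem of Morel--Voevodsky \cite[\S 3, Theorem 2.23]{MV99} fails in it. What survives of purity is the \emph{Gysin map}
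$$\gys(i)\colon X\to\Th_Y(\N_i)$$
of a quasismooth closed immersion $i\colon Y\to X$. It was constructed by Tang \cite{Tan26} and is a key input to Atiyah duality \cite{AHI24}.

Tang does not need $\bP^1$ to be invertible. For a class of maps $\cP$, such as the smooth or the quasismooth ones, he defines a category $\PH_*(\cP_S)$ of unstable motivic spaces and constructs $\gys(i)$ in its $\Sone$-stabilization $\PS(\cP_S)$. He leaves open whether this stabilization is needed \cite[Remark 1.6]{Tan26}, and how to compose more than two Gysin maps coherently \cite[Remark 1.4]{Tan26}. We answer both questions.

\subsection{Desuspension}
We say that a map in $\PS(\cP_S)$ between two suspension spectra \emph{lifts} if it is homotopic to the image of a map in $\PH_*(\cP_S)$. Our first theorem says that the Gysin map needs exactly one suspension in order to lift.

\begin{theorem}\label{intro-unstable}
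    The Gysin map satisfies:
    \begin{description}
        \item[Existence (Theorem \ref{one-suspension})] for every $\cP$, every $S$, and every quasismooth closed immersion $i\colon Y\to X$ in $\cP_S$, the map
        $$\Sigma\gys(i)\colon\Sigma X\to\Sigma\Th_Y(\N_i)$$
        lifts to $\PH_*(\cP_S)$, functorially in excessive maps. So does $\bP^1/\infty\wedge\gys(i)$.
        \item[Optimality (Theorem \ref{zariski-obstruction})] for every nonempty $S$, there is a divisor $i\colon Y\to X$ in $\Sm_S$ such that $\gys(i)$ does not lift to $\PH_*(\Sm_S)$.
    \end{description}
\end{theorem}

\begin{remark}\label{remark-open}
    Tang defines $\PH_*$ with the Zariski topology, and mentions a Nisnevich variant \cite[Remark 2.11]{Tan26}. The existence statement passes to that variant. When $\cP$ contains the quasismooth maps, the suspension is still necessary there (Theorem \ref{nisnevich-obstruction}). We have not been able to decide whether it is necessary in the Nisnevich variant for $\cP=\Sm$. Our obstructions are $\bA^1$-invariant, and Morel--Voevodsky purity rules out such obstructions in that case.
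\end{remark}

\subsection{Uniqueness and composition}
By a \emph{stable theory} we mean a stable presentably symmetric monoidal category $\cC$ with a symmetric monoidal functor $\cP_S\to\cC$ satisfying Zariski codescent and quasismooth blowup excision. A \emph{collapse map} in $\cC$ is a map $X\to\Th_Y(\N_i)$ that is functorial in excessive maps and $\cP_S$-linear. It is \emph{normalized} if, on the zero sections $Y\to\bP_Y(\cE\oplus\cO)$, it is identified with the quotient map (Definition \ref{definition-normalized}).

\begin{theorem}\label{intro-stable}
    Let $\cC$ be a stable theory.
    \begin{description}
        \item[Universality (Theorem \ref{universality})] $\cC$ has a normalized collapse map if and only if $\cP_S\to\cC$ factors through $\PS(\cP_S)$. The anima of such factorizations is then contractible.
    \end{description}
    Assume that this is the case, for example that $\cC$ is $\PS(\cP_S)$ or $\MS(\cP_S)$.
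    \begin{description}
        \item[Uniqueness (Theorem \ref{uniqueness})] the anima of normalized collapse maps in $\cC$ is contractible, and its point is $\gys$.
        \item[Composition (Theorems \ref{simplices}, \ref{cubes})] the Gysin map extends, uniquely up to contractible choice, to a compatible system of $n$-simplices
        $$X_0\to\Th_{X_1}(\N_{X_1/X_0})\to\cdots\to\Th_{X_n}(\N_{X_n/X_0})$$
        for all $n$ and all chains $X_n\to\cdots\to X_0$ of quasismooth closed immersions in $\cP_S$, linearly and functorially in excessive maps. The $2^n$ iterated Gysin maps along the subchains form a commutative $n$-cube, again uniquely.
    \end{description}
\end{theorem}

The proof uses one deformation space at a time, in place of the nested blowups of \cite[Appendix A]{Tan26}. Hoyois \cite[Construction 2.2]{Hoy24} found that the group ring of $\Gm$ in $\MS_S$ splits as a product, and his argument applies in $\PS(\cP_S)$. Hence every object with a $\Gm$-action has a \emph{tame} and a \emph{wild} summand. We show that $\Th_Y(\N_i)$ is the tame summand of the deformation space modulo its boundary, and that the Gysin map is the projection to this summand. This gives the Gysin map a universal property (Proposition \ref{localization}), which implies the coherence.

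\begin{remark}[earlier work]
    The result closest to Theorem \ref{intro-stable} is due to Zhang \cite[\S 4.8]{Zha26}. He obtains coherent composition and its uniqueness for closed immersions of smooth schemes in $\MS$, by way of a six-functor formalism. He also proves that the $\bP$-homotopy is unique when $\bP^1$ is invertible \cite[Proposition 2.7]{Zha26}. Theorem \ref{intro-stable} needs neither invertibility of $\bP^1$, nor smoothness, nor Nisnevich descent. For coherence in the $\bA^1$-invariant setting, see D\'eglise--Feld--Jin \cite{DFJ26}. Tang proves the composition law for $n=2$ \cite[Theorem 3.17]{Tan26} and a uniqueness statement for oriented cohomology theories \cite[Theorem 4.9]{Tan26}. Our uniqueness assumes linearity instead of an orientation.
\end{remark}

\subsection{Notation and convention}\label{notation}
We follow \cite{Tan26} and recall what we use.
\begin{enumerate}
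    \item Categories are $\infty$-categories. Schemes are derived, quasicompact and quasiseparated. We fix a base $S$ and a \emph{motivic setup} $\cP$ \cite[Definition 2.1]{Tan26}. Thus the category $\cP_S$ of $S$-schemes with structure map in $\cP$ is closed under finite products, quasicompact opens, projective bundles and quasismooth blowups.
    \item $\Sh_{\Zar,\qbu}(\cP_S)$ consists of the Zariski sheaves that send the blowup square of every quasismooth closed immersion in $\cP_S$ to a pullback. In a pointed category, a scheme is given a disjoint base point, and $X/Y$ denotes a cofiber. In particular $S$ is the unit.
    \item $\N_i=\N_{Y/X}$ is the conormal module, and $\Th_Y(\cE)=\bP_Y(\cE\oplus\cO)/\bP_Y(\cE)$. A map of closed immersions is \emph{excessive} if it is cartesian on classical truncations and surjective on conormal modules \cite[Remark 3.4]{Tan26}.
    \item Let $\cC$ be a pointed presentably symmetric monoidal category under $\Sh_{\Zar,\qbu}(\cP_S)_*$. There are two maps $\bV_X(\cL)\to\Th_X(\cL)$, given by the open immersion and by projecting to the zero section. A \emph{$\bP$-homotopy} in $\cC$ is a homotopy between them relative to the zero section, natural and $\Sh_\Zar(\cP_S)$-linear in $(X,\cL)\in\Sh_\Zar(\cP_S)_{/\B\Gm}$. The initial $\cC$ with a $\bP$-homotopy is $\PH_*(\cP_S)$, and $\PS(\cP_S)=\PH_*(\cP_S)\otimes\Sp$ \cite[Definition 2.6]{Tan26}.
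    \item A $\bP$-homotopy gives a path $h_1$ from $1$ to $0$ in $\bP^1/\infty$. If $\cC$ is stable, the splitting $\bP^1=S\oplus\bP^1/\infty$ lifts $h_1$ to a path $\tilde h_1$ from $1$ to $0$ in $\bP^1$.
    \item Put $\Q(i)=\Bl_{Y\times0}(X\times\bP^1)/\Bl_YX$. Blowup excision gives a cofiber sequence
    \begin{equation}\label{fundamental}
        \Th_Y(\N_i)\to\Q(i)\to X\wedge\bP^1/0
    \end{equation}
    in $\Sh_{\Zar,\qbu}(\cP_S)_*$. In $\PS(\cP_S)$, the path $\tilde h_1$ lifts the map $X\times1\to\Q(i)$ to $\Th_Y(\N_i)$, and this lift is $\gys(i)$ \cite[Construction 3.1]{Tan26}. By functoriality along the excessive map $\id_Y\to i$, the composite $\gys(i)\circ i$ is the zero section.
\end{enumerate}

\section{\texorpdfstring{$\Sone$}{S1}-unstable Gysin maps}

In this section, we prove Theorem \ref{intro-unstable}.

\subsection{Nullhomotopies in \texorpdfstring{$\PH_*$}{PH*}}
A $\bP$-homotopy contracts the chart of $\bP^1/\infty$ that misses the base point. We first contract the other chart, by means of a map of degree three.

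\begin{lemma}\label{cubic}
    Let $a\ne b$ be two of the points $0,1,\infty$. Then the maps $\bP^1\setminus a\to\bP^1/b$ and $(\bP^1\setminus a)/b\to\bP^1/b$ are null in $\PH_*(\cP_S)$.
\end{lemma}

\begin{proof}
    Automorphisms of $\bP^1_\ZZ$ permute the three points arbitrarily, so let $a=0$ and $b=\infty$. Put
    $$p=t(t-1+s)\in\ZZ[s,t],\qquad f(s,t)=[(t-1)p+1:p].$$
    The two entries generate the unit ideal, and the first is monic in $t$ and of larger degree than the second. So $f$ is a morphism $\bA^1\times\bP^1\to\bP^1$, with
    $$f(s,\infty)=f(s,0)=\infty,\qquad f(s,1)=[1:s].$$
    It induces a map $\bA^1\wedge\bP^1/\infty\to\bP^1/\infty$, which takes $\bA^1\wedge h_1$ to a nullhomotopy of $s\mapsto[1:s]$. This proves the first claim.

    It follows that the second map factors through the boundary map $(\bP^1\setminus0)/\infty\to\Sigma S$. The boundary map is null because $\infty\colon S\to\bP^1\setminus0$ has a retraction.
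\end{proof}

The proof of the Bass fundamental theorem in \cite[Proposition 4.12]{AHI25} now works unstably.

\begin{corollary}\label{bass}
    In $\PH_*(\cP_S)$, the object $\bP^1/\infty$ is a retract of $\Sigma(\Gm/1)$.
\end{corollary}

\begin{proof}
    The standard cover of $\bP^1$ gives a cofiber sequence
    $$(\bP^1\setminus\infty)/1\vee(\bP^1\setminus0)/1\to\bP^1/1\to\Sigma(\Gm/1).$$
    The first map is null by Lemma \ref{cubic}, so the second has a retraction. Finally $\bP^1/1\simeq\bP^1/\infty$.
\end{proof}

\subsection{Construction of the suspended Gysin map}

\begin{construction}[suspended Gysin map]\label{suspended}
    By Lemma \ref{cubic}, the point $\infty$ of $\bP^1/0$ is null in $\PH_*(\cP_S)$. We fix a nullhomotopy. It factors the quotient map $\bP^1\to\bP^1/0$ as
    $$\bP^1\to\bP^1/\infty\xrightarrow{\theta}\bP^1/0,$$
    and $\theta(h_1)$ is then a nullhomotopy of the point $1$ of $\bP^1/0$. For a quasismooth closed immersion $i\colon Y\to X$ in $\cP_S$, the homotopy $X\wedge\theta(h_1)$ fills the square
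    $$\begin{tikzcd}
        X\times1\ar[r]\ar[d]&*\ar[d]\\
        \Q(i)\ar[r]&X\wedge\bP^1/0.
    \end{tikzcd}$$
    By \eqref{fundamental}, the induced map of horizontal cofibers is a map $\Sigma X\to\Sigma\Th_Y(\N_i)$ in $\PH_*(\cP_S)$.
\end{construction}

\begin{theorem}[existence]\label{one-suspension}
    The maps $\Sigma\gys(i)$ and $\bP^1/\infty\wedge\gys(i)$ lift to $\PH_*(\cP_S)$, functorially in excessive maps.
\end{theorem}

\begin{proof}
    The square in Construction \ref{suspended} is functorial in excessive maps. In $\PS(\cP_S)$, the path $h_1$ is the image of $\tilde h_1$, so $\theta(h_1)$ is the image of $\tilde h_1$ under the quotient map $\bP^1\to\bP^1/0$. The stabilized square therefore induces $\gys(i)$ on horizontal fibers, and $\Sigma\gys(i)$ on horizontal cofibers.

    For the second map, smash this lift with $\Gm/1$ and compose with the section and the retraction of Corollary \ref{bass}.
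\end{proof}

\subsection{Obstructions}
Both of our counterexamples use the following observation, which also applies to the Nisnevich variant of $\PH_*$.

\begin{lemma}\label{obstruction}
    Let $\cH$ be a pointed presentably symmetric monoidal category under $\Sh_{\Zar,\qbu}(\cP_S)_*$ in which $\bA^1\to S$ is an isomorphism. Let $i\colon Y\to X$ be a quasismooth closed immersion in $\cP_S$, let $M$ be a spectrum object of $\cH$, and let
    $$\Th_Y(\N_i)\xrightarrow{u}G\xrightarrow{v}\Omega^\infty M$$
    be maps in $\cH$. Assume that every map $X\to G$ is null, and that $vu$ is not null on the zero section. Then $\gys(i)$ does not lift to $\PH_*(\cP_S)$.
\end{lemma}

\begin{proof}
    Zero sections of line bundles are isomorphisms in $\cH$. So $\cH$ has a $\bP$-homotopy and receives a functor from $\PH_*(\cP_S)$. If $g$ lifts $\gys(i)$, then $gi$ agrees stably with the zero section $z$. Hence $vugi\simeq vuz$, since the target is an infinite loop object. But $ug$ is null and $vuz$ is not.
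\end{proof}

Let $k$ be an algebraically closed field and $\ell$ a prime invertible in $k$. Let $K$ be the Zariski sheafification of $\ho^2_\et(-,\mu_\ell^{\otimes2})$ on $\Sm_k$. Cohomology with coefficients in $K$ or in a subsheaf is Zariski cohomology. A class $\alpha\in\ho^1_\et(W,\mu_\ell)$ gives a map $\alpha\cup-\colon\Gm\to K$ over $W$, and we write $\alpha\cdot\cL$ for the image of a line bundle $\cL$. We use two standard facts.
\begin{enumerate}
    \item[(K1)] Let $W$ be connected with function field $F$. Then $K(W)$ is the subgroup of $\ho^2_\et(F,\mu_\ell^{\otimes2})$ killed by the residues $\partial_D$ along all prime divisors $D$ \cite{BO74}. If $D$ is smooth with uniformizer $\pi$, then $\beta|_D=\partial_D((\pi)\cup\beta)$ for $\beta\in K(W)$.
    \item[(K2)] $K$ is a homotopy invariant sheaf with transfers. Hence $\RG(-,K)$ is $\bA^1$-invariant and satisfies smooth blowup excision and the projective bundle formula \cite[Lectures 13--15]{MVW06}. In particular, $\alpha\mapsto\alpha\cdot\cO(1)$ is an isomorphism $\ho^1_\et(F,\mu_\ell)\to\ho^1(\bP^r_F,K)$ for $r\ge1$.
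\end{enumerate}

\begin{construction}[a subsheaf of symbols]
    Fix a smooth plane cubic $C$ over $k$ and a nonzero class $\chi\in\ho^1_\et(C,\mu_\ell)$. For connected $W\in\Sm_k$ with function field $F$, let $L(W)\subseteq\ho^1_\et(W,\mu_\ell)$ be generated by the pullbacks of $\chi$ along all maps $W\to C$. Every rational map from $W$ to $C$ is a morphism, so $L(W)$ does not change when $W$ is replaced by a dense open. Put
    $$K'(F)=\operatorname{im}\left(L(W)\otimes F^\times\to\ho^2_\et(F,\mu_\ell^{\otimes2})\right),\qquad K'(W)=K(W)\cap K'(F),$$
    and define $K'(W)$ componentwise for general $W$.
\end{construction}

\begin{proposition}\label{subsheaf}
    $K'$ is a Zariski subsheaf of $K$. Its Zariski classifying stack $\B K'$ is $\bA^1$-invariant and satisfies smooth blowup excision. For connected $W$, the map $L(W)\otimes\Pic(W)\to\ho^1(W,K')$ is surjective.
\end{proposition}

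\begin{proof}
    We first show that pullback preserves $K'$. This is clear for dominant maps. Membership in $K'$ is a generic condition, so by factoring a map through its graph we reduce to a smooth connected divisor $D\subset W$ with equation $\pi$. Write $\beta\in K'(W)$ as $\alpha\cup(\pi)+\sum_j\alpha_j\cup(u_j)$, with $\alpha,\alpha_j\in L(W)$ and with $u_j$ invertible at the generic point of $D$. Apply (K1) with the uniformizer $-\pi$. Since $(-\pi)\cup(\pi)=0$, we get
    $$\beta|_D=\sum_j\alpha_j|_D\cup(u_j|_D)\in K'(D).$$
    So $K'$ is a subpresheaf. It is a sheaf because it is defined by a generic condition.

    Let $L(W)|_D$ be the image of $L(W)$ in $\ho^1_\et(k(D),\mu_\ell)$. On the small Zariski site of $W$ there is a flasque resolution
    \begin{equation}\label{resolution}
        0\to K'\to K'(F)\xrightarrow{(\partial_D)}\bigoplus_DL(W)|_D\to0,
    \end{equation}
    where the summand indexed by $D$ is a constant sheaf on $D$. It is exact in the middle by (K1), and on the right because every $D$ is locally principal. The class in $\ho^1(W,K')$ of $\alpha|_D$ is $\pm\alpha\cdot\cO(D)$, which proves the last claim.

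    By that claim, $\ho^1(W,K')\to\ho^1(\bA^1_W,K')$ is surjective, as $L$ and $\Pic$ are $\bA^1$-invariant. The zero section shows that it is injective. It also shows that $K'(W)=K'(\bA^1_W)$, because $K(W)=K(\bA^1_W)$. Thus $\B K'$ is $\bA^1$-invariant.

    Now let $\tilde W\to W$ be the blowup in a smooth center $Z$, with exceptional divisor $E$. We may assume that $W$ is connected and that all components $Z_j$ of $Z$ have codimension at least two. Then $K'(\tilde W)=K'(W)$ by (K1). Also $K'(E)=K'(Z)$, since $K(E)=K(Z)$ and $E\to Z$ has local sections. The same holds over all opens of $W$, so the functors
    $$\B K'(W)\to\B K'(\tilde W),\qquad\B K'(Z)\to\B K'(E)$$
    are fully faithful. It remains to show that a class $c\in\ho^1(\tilde W,K')$ comes from $W$ if $c|_E$ comes from $Z$.

    By \eqref{resolution}, we have $\ho^1(W,K')=\ho^1(W\setminus Z,K')$, so we may assume that $c$ vanishes on $\tilde W\setminus E$. By \eqref{resolution} for $\tilde W$, we then have $c=\sum_j\alpha_j\cdot\cO(E_j)$ with $\alpha_j\in L(W)$. On the generic fiber of $E_j\to Z_j$, the class $c$ is zero by hypothesis and is also equal to $\alpha_j|_{Z_j}\cdot\cO(-1)$. So $\alpha_j$ vanishes in $k(Z_j)$ by (K2), and hence in $k(E_j)$. Therefore $c=0$ by \eqref{resolution}.
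\end{proof}

\begin{theorem}[optimality]\label{zariski-obstruction}
    Let $U\subseteq S$ be a nonempty quasicompact open and $C\subset\bP^2_U\subset\bP^3_U$ a smooth plane cubic. Let $i\colon Y\to X$ be the exceptional divisor of $X=\Bl_C\bP^3_U$. Then $\gys(i)$ does not lift to $\PH_*(\Sm_S)$.
\end{theorem}

Such $U$ and $C$ exist whenever $S$ is nonempty, since there are smooth plane cubics over $\ZZ[1/2]$ and over $\ZZ[1/3]$.

\begin{proof}
    Choose a geometric point $\Spec(k)\to U$ and base change to it. Let $\cH$ be the category of pointed $\bA^1$-invariant objects of $\Sh_{\Zar,\qbu}(\Sm_k)$. By Proposition \ref{subsheaf} and (K2), we may take $G=\B K'$ and $M=\RG(-,K)[1]$ in Lemma \ref{obstruction}, with $v$ induced by the inclusion.

    As $X$ is rational, every map $X\to C$ is constant. So $L(X)=0$ and $\ho^1(X,K')=0$. On $\bP_Y(\N_i\oplus\cO)$, the line bundle $\cO(Y)$ of the zero section is trivialized along $\bP_Y(\N_i)$. Pulling back $\chi$ along $Y\to C$, we get a map
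    $$u=\chi\cdot\cO(Y)\colon\Th_Y(\N_i)\to\B K'.$$
    On the zero section, $vu$ is the class $\chi\cdot\N_i^\vee\in\ho^1(Y,K)$. Its restriction to the generic fiber of the $\bP^1$-bundle $Y\to C$ is $\chi\cdot\cO(-1)$, which is nonzero by (K2). So Lemma \ref{obstruction} applies.
\end{proof}

\begin{theorem}[Nisnevich optimality]\label{nisnevich-obstruction}
    Let $k$ be a field of characteristic $0$, let $S=X=\bP^2_k$, and let $i\colon Y\to X$ be a line. If $i$ lies in $\cP$, then $\gys(i)$ does not lift to the Nisnevich variant of $\PH_*(\cP_S)$.
\end{theorem}

\begin{proof}
    Let $\cH$ be the category of pointed $\bA^1$-invariant cdh sheaves on classical $S$-schemes of finite type. Send an object of $\cP_S$ to the sheafification of its functor of points. This preserves finite products. A blowup square pulls back to an abstract blowup square over every test scheme, so it becomes a pushout by universality of colimits. The same holds for Nisnevich squares. Thus $\cH$ is as in the Nisnevich variant of Lemma \ref{obstruction}.

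    By resolution of singularities, restriction identifies cdh sheaves with Nisnevich sheaves satisfying smooth blowup excision on $(\Sm_k)_{/S}$. This is \cite[\S 4]{Voe10b} together with \cite{Voe10a}, sliced over $S$. We define $G$ and $M$ on the latter site. Take $M=\RG_\Nis(-,\Gm)[1]$, so that $\Omega^\infty M=\B\Gm$. Let $K'\subseteq\Gm$ be the subsheaf of units that equal $1$ on every connected component not mapping into $Y$, and let $G=\B K'$. For connected $W$, we have $G(W)=\B\Gm(W)$ if $W$ maps into $Y$, and $G(W)=*$ otherwise. In particular $G$ is $\bA^1$-invariant.

    Consider the blowup $\tilde W$ of a connected $W$ in a smooth center $Z\ne W$, with exceptional divisor $E$. If $W$ maps into $Y$, excision for $G$ is excision for $\B\Gm$. Otherwise $G(W)=G(\tilde W)=*$, and we need $G(Z)\to G(E)$ to have contractible fiber over the base point. This holds because pullback of line bundles along a projective bundle is fully faithful. So $G$ lies in $\cH$.

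    We have $G(X)=*$. The line bundle of the zero section defines $u\colon\Th_Y(\N_i)\to G$, and its restriction to $Y$ is the nontrivial bundle $\cO(1)$. So Lemma \ref{obstruction} applies.
\end{proof}

\section{Uniqueness and composition}

In this section, we prove Theorem \ref{intro-stable}. We fix a stable theory $\cC$ and write $R$ for the commutative algebra in $\cC$ given by the group $\Gm$. A scheme with a $\Gm$-action defines an $R$-module. Unless stated otherwise, $\Gm$ acts on $\bA^1$ and $\bP^1$ by scaling.

\subsection{Tame and wild modules}

\begin{lemma}\label{homotopy-as-module}
    A $\bP$-homotopy in $\cC$ is the same as a nullhomotopy of $\bA^1/0\to\bP^1/0$ in $\Mod_R(\cC)$. At the point $1$, this nullhomotopy is the one given by $\tilde h_1$.
\end{lemma}

\begin{proof}
    We have $\Sh_\Zar(\cP_S)_{/\B\Gm}=\Mod_{\Gm}(\Sh_\Zar(\cP_S))$. By \cite[Theorem 4.8.4.1]{HA}, evaluation at $(S,\cO)$ identifies linear colimit-preserving functors from this category to $\cC$ with $R$-modules. So a $\bP$-homotopy is an $R$-linear homotopy, relative to $0$, from $\bA^1\to\bP^1/\infty$ to the constant map at $0$. Since $\bA^1=S\oplus\fib(\bA^1\to S)$, this is a nullhomotopy on the second summand. Now use $\fib(\bA^1\to S)=\bA^1/0$ and $\bP^1/\infty=\fib(\bP^1\to S)=\bP^1/0$. The last claim follows from the definition of $\tilde h_1$.
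\end{proof}

From now on, except in Theorem \ref{universality}, we assume that $\cC$ has a $\bP$-homotopy. The next construction is a one-sided version of \cite[Construction 2.2]{Hoy24}.

\begin{construction}[tame part]\label{tame}
    The standard cover of $\bP^1$ gives a cofiber sequence of $R$-modules
    \begin{equation}\label{mayer-vietoris}
        R\to\bA^1/0\oplus S\oplus(\bP^1\setminus0)\to\bP^1,
    \end{equation}
    where we have split $\bA^1$ as above. The second map is null on $\bA^1/0$, so the inclusion of this summand lifts to a map $\bA^1/0\to R$. The composite $R\to\bA^1/0\to R$ is an idempotent $w$ in the commutative ring $\pi_0\End_R(R)$.

    We call an $R$-module \emph{tame} if $w$ acts on it by $0$, and \emph{wild} if $w$ acts by $1$. As a $\cC$-linear category, $\Mod_R(\cC)$ is the product of the tame modules and the wild modules. We write $M^{\mathrm t}$ for the tame summand of $M$. The projection $M\to M^{\mathrm t}$ is the unique $R$-linear retraction of the inclusion, up to contractible choice, and the same is true for diagrams of modules.
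\end{construction}

\begin{lemma}\label{tame-projective}
    The module $\bA^1/0$ is wild. Let $P$ be a projective space on which $\Gm$ acts by scaling some of the homogeneous coordinates, all with weight $1$ or all with weight $-1$. Then $0\times P\to\bA^1\times P$ is the inclusion of the tame summand, for the diagonal action.
\end{lemma}

\begin{proof}
    The module $\bA^1/0$ is the image of $w$, so it is wild. By construction, the algebra map $R\to\bP^1\setminus0$ kills $w$, where $\bP^1\setminus0$ is a monoid under multiplication. The augmentation $R\to S$ factors through this map, so $\bP^1\setminus0$ and $S$ are tame. The first map in \eqref{mayer-vietoris} is therefore an isomorphism on wild summands, and $\bP^1$ is tame.

    Call a $\Gm$-scheme $P$ \emph{good} if $P$ is tame and $(\bA^1\times P)/(0\times P)$ is wild. We must show that our projective spaces are good. The scheme $S$ is good, and goodness is preserved by products with schemes with trivial action.

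    Let $B$ be the blowup of $\bA^1\times\bP^1$, with coordinates $(u,x)$, at $(0,0)$. Its fiber over $u=0$ consists of two lines $E$ and $E'$ meeting in a section. The map $(u,x/u)$ exhibits $B$ also as the blowup of $\bA^1\times\bP^1_{\mathrm{triv}}$ at $(0,\infty)$, where the action on $\bP^1_{\mathrm{triv}}$ is trivial. Each blowdown contracts one of the lines and maps the other isomorphically to the fiber over $0$. Blowup excision gives isomorphisms of $R$-modules
    $$\frac{\bA^1\times\bP^1}{0\times\bP^1}\simeq\frac{B}{E\sqcup_SE'}\simeq\frac{\bA^1\times\bP^1_{\mathrm{triv}}}{0\times\bP^1_{\mathrm{triv}}}.$$
    The right side is wild, so $\bP^1$ is good. By $x\mapsto1/x$, this also covers weight $-1$.

    In general, either the action on $P$ is trivial, or its fixed locus consists of two disjoint linear subspaces. Blowing up both gives a $\bP^1$-bundle over their product, which is Zariski locally a product with the scaled $\bP^1$. It is good by Zariski codescent. The action on the centers and on the exceptional divisors is trivial, so $P$ is good by blowup excision.
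\end{proof}

\subsection{The Gysin map as a projection}

\begin{definition}[chains]
    Let $\Ch_n$ be the category of chains $X_\bullet=(X_n\to\cdots\to X_0)$ of quasismooth closed immersions in $\cP_S$. Its maps are the maps of diagrams that are excessive on each $X_{j+1}\to X_j$, and hence on all composites. The category $\cP_S$ acts on $\Ch_n$ by products. Let $\cF_n$ be the category of $\cP_S$-linear functors $\Ch_n\to\cC$, and define $T_k\in\cF_n$ by
    $$T_k(X_\bullet)=\Th_{X_k}(\N_{X_k/X_0}).$$
    Thus $T_0(X_\bullet)=X_0$. A \emph{collapse map} is a map $T_0\to T_1$ in $\cF_1$.
\end{definition}

\begin{construction}[deforming a chain]\label{deformation}
    Fix $0\le k\le n$, and let $u$ be the coordinate of $\bA^1$. To $X_\bullet\in\Ch_n$ we attach four chains:
    $$\begin{array}{c|c|c}
        &j\le k&j\ge k\\ \hline
        \D_j&\Bl_{X_k\times0}(X_j\times\bA^1)&X_j\times\bA^1\\
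        \partial\D_j&\Bl_{X_k\times0}(X_j\times0)&\varnothing\\
        \E_j&\bP_{X_k}(\N_{X_k/X_j}\oplus\cO)&X_j\times0\\
        \partial\E_j&\bP_{X_k}(\N_{X_k/X_j})&\varnothing
    \end{array}$$
    Scaling $u$ makes them into a commutative square of $\Gm$-objects of $\Ch_n$, with $\E$ and $\partial\E$ the exceptional divisors of $\D$ and $\partial\D$. The fiber over $u=1$ is a map $X_\bullet\to\D$. All of this is linear and functorial in $X_\bullet$, by Proposition \ref{appendix}.

    A linear functor $F\in\cF_n$ takes $\Gm$-objects to $R$-modules. We can therefore define an endofunctor $\Phi_k$ of $\cF_n$ by
    $$(\Phi_kF)(X_\bullet)=\left(F(\D)/F(\partial\D)\right)^{\mathrm t},$$
    where we forget the action at the end. Projecting to the tame summand gives two maps in $\cF_n$, both natural in $F$:
    $$\eta_F\colon F\to\Phi_kF,\qquad\epsilon_F\colon F(\E)/F(\partial\E)\to\Phi_kF.$$
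\end{construction}

\begin{lemma}\label{tame-purity}
    Keep the notation of Construction \ref{deformation}.
    \begin{enumerate}
        \item\label{tame-purity:ambient} The map $\epsilon_{T_0}\colon T_k\to\Phi_kT_0$ is an isomorphism.
        \item\label{tame-purity:thom} Let $l\ge k$ and $F(X_\bullet)=\Th_{X_l}(\cE)$, where $\cE$ is a finite direct sum of restrictions of modules $\N_{X_b/X_a}$ with $a\le b\le l$. Then $\eta_F$ and $\epsilon_F$ are isomorphisms.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (\ref{tame-purity:ambient}) Blowup excision gives a cofiber sequence of $R$-modules
    \begin{equation}\label{affine-fundamental}
        \E_0/\partial\E_0\to\D_0/\partial\D_0\to X_0\otimes\bA^1/0.
    \end{equation}
    The last term is wild. The first term is tame, by Lemma \ref{tame-projective} and Zariski codescent on $X_k$.

    (\ref{tame-purity:thom}) We have $F(\partial\D)=F(\partial\E)=0$, and the claim is Zariski local on $X_0$. By Proposition \ref{appendix}(\ref{appendix:weights}), we may assume that
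    $$F(\D)=\frac{X_l\times\bA^1\times P}{X_l\times\bA^1\times P'},$$
    where $P'\subset P$ are projective spaces as in Lemma \ref{tame-projective}, and that $F(\E)$ and $F(X_\bullet)$ are the fibers over $0$ and $1$. By that lemma, $F(\E)$ is the tame summand of $F(\D)$. Forgetting the factor $\bA^1$ is an $R$-linear retraction onto it, so this is the tame projection. It is an isomorphism on the fiber over $1$.
\end{proof}

\begin{proposition}\label{gysin-projection}
    For $n=k=1$, we have $\gys=\epsilon_{T_0}^{-1}\circ\eta_{T_0}$ in $\cF_1$.
\end{proposition}

\begin{proof}
    The inclusion $\bA^1\subset\bP^1$ maps \eqref{affine-fundamental} to \eqref{fundamental}. This map is $R$-linear and is the identity on the first terms. By Lemma \ref{homotopy-as-module}, the $\bP$-homotopy is an $R$-linear nullhomotopy of the map on the last terms. It therefore lifts $\D_0/\partial\D_0\to\Q(i)$ to an $R$-linear retraction $\D_0/\partial\D_0\to\E_0/\partial\E_0$, linearly and functorially in $i$. Over $u=1$, this retraction is $\gys(i)$ by definition. By uniqueness of the retraction, it is also the tame projection.
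\end{proof}

\subsection{Normalization and uniqueness}

\begin{definition}[normalization]\label{definition-normalized}
    Let $\Vect$ be the category of pairs $(Y,\cE)$ with $Y\in\cP_S$ and $\cE$ finite locally free. A map $(Y',\cE')\to(Y,\cE)$ is a map $f\colon Y'\to Y$ with a surjection $f^*\cE\to\cE'$. Let $\End(\Th)$ be the anima of endomorphisms of the linear functor $\Th\colon\Vect\to\cC$.

    For a collapse map $g$, let $\nu(g)\in\End(\Th)$ be the value of $g$ on the zero section $Y\to\bP_Y(\cE\oplus\cO)$ modulo its value on $\varnothing\to\bP_Y(\cE)$. A \emph{normalization} of $g$ is a path from $\nu(g)$ to $\id$.
\end{definition}

For $\alpha\in\End(\Th)$, we write $\alpha_\N$ for the induced endomorphism of $T_1$.

\begin{theorem}[uniqueness]\label{uniqueness}
    The map $\nu\colon\Map_{\cF_1}(T_0,T_1)\to\End(\Th)$ is an isomorphism, and $\nu(\gys)=\id$. In particular, the anima of normalized collapse maps is contractible.
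\end{theorem}

\begin{proof}
    The equality $\nu(\gys)=\id$ is a form of \cite[Theorem 3.10]{Tan26}. We recover it with the same retraction as there. For the zero section of $\bP_Y(\cE\oplus\cO)$, the formula $([v:z],u)\mapsto[v:uz]$ has base locus $Y\times0$, so it defines an equivariant morphism $q\colon\D_0\to\E_0$. This morphism is the identity on $\E_0$ and on the fiber over $1$. It maps $\partial\D_0$ and $\bP_Y(\cE)\times\bA^1$ compatibly to $\partial\E_0=\bP_Y(\cE)$. After dividing out these subschemes, $q$ is an $R$-linear retraction onto $\Th_Y(\cE)$, linear and functorial in $(Y,\cE)$. So it is the tame projection, and Proposition \ref{gysin-projection} gives $\nu(\gys)=\id$.

    It follows that $\alpha\mapsto\alpha_\N\circ\gys$ is a right inverse of $\nu$. For any collapse map $g$, naturality of $\eta$ and $\epsilon$ gives a commutative diagram
    $$\begin{tikzcd}
        T_0\ar[r,"\eta_{T_0}"]\ar[d,"g"']&\Phi_1T_0\ar[d,"\Phi_1g"]&T_1\ar[l,"\epsilon_{T_0}"']\ar[d,"\nu(g)_\N"]\\
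        T_1\ar[r,"\eta_{T_1}"']&\Phi_1T_1&T_1\ar[l,"\epsilon_{T_1}"]
    \end{tikzcd}$$
    depending functorially on $g$. By Lemma \ref{tame-purity}, we get
    $$g=\eta_{T_1}^{-1}\circ\epsilon_{T_1}\circ\nu(g)_\N\circ\gys.$$
    So $\nu$ also has a left inverse.
\end{proof}

\begin{theorem}[universality]\label{universality}
    For an arbitrary stable theory $\cC$, the following are equivalent:
    \begin{enumerate}
        \item\label{universality:exists} there is a map of stable theories $\PS(\cP_S)\to\cC$;
        \item\label{universality:unique} the anima of such maps is contractible;
        \item\label{universality:gysin} $\cC$ has a normalized collapse map.
    \end{enumerate}
\end{theorem}

\begin{proof}
    By Lemma \ref{homotopy-as-module}, the anima in (\ref{universality:unique}) is that of the $R$-linear nullhomotopies of $\bA^1/0\to\bP^1/0$. If it is nonempty, then the source is wild and the target is tame, so it is contractible. Thus (\ref{universality:exists}) and (\ref{universality:unique}) are equivalent. They imply (\ref{universality:gysin}) by Theorem \ref{uniqueness}.

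    Conversely, apply a normalized collapse map to the equivariant excessive maps
    $$(\varnothing\to\infty)\to(\varnothing\to\bP^1\setminus0)\to(0\to\bP^1).$$
    The functor $T_1$ vanishes on the first two objects. We get $R$-linear maps
    $$\bP^1/\infty\to\bP^1/(\bP^1\setminus0)\to T_1(0\to\bP^1)$$
    whose composite is an isomorphism. Hence $(\bP^1\setminus0)/\infty\to\bP^1/\infty$ is null in $\Mod_R(\cC)$. Inversion on $\bP^1$ and on $\Gm$ turns this map into $\bA^1/0\to\bP^1/0$, which gives (\ref{universality:exists}).
\end{proof}

\subsection{Composition}
Let $g_k\colon T_0\to T_k$ in $\cF_n$ be the Gysin map of $X_k\to X_0$. We regard it as an object of $\cF_n'=(\cF_n)_{T_0/}$.

\begin{proposition}[universal property]\label{localization}
    Let $F\in\cF_n$ be such that $\eta_F\colon F\to\Phi_kF$ is an isomorphism. Then
    $$g_k^*\colon\Map_{\cF_n}(T_k,F)\to\Map_{\cF_n}(T_0,F)$$
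    is an isomorphism. In particular, $\Map_{\cF_n'}(g_k,g_l)$ is contractible for $k\le l$.
\end{proposition}

\begin{proof}
    The isomorphisms $\epsilon_{T_0}$ and $\epsilon_{T_k}$ of Lemma \ref{tame-purity} identify $\Phi_kg_k$ with the value of $\nu(\gys)$ at $(X_k,\N_{X_k/X_0})$. So $\Phi_kg_k$ is an isomorphism. For $H\in\cF_n$, consider the maps
    $$\Map(H,F)\xrightarrow{\Phi_k}\Map(\Phi_kH,\Phi_kF)\xrightarrow{\eta_H^*}\Map(H,\Phi_kF),$$
    which are natural in $H$. Their composite is composition with $\eta_F$, so it is an isomorphism. Hence $g_k^*$ is a retract of the isomorphism $(\Phi_kg_k)^*$. For the last claim, take $F=T_l$ and use Lemma \ref{tame-purity}(\ref{tame-purity:thom}).
\end{proof}

Let $\Delta_0$ be the category of the posets $[n]$ and the monotone maps preserving $0$. Let $\Cat_\varnothing$ be the category of categories with an initial object and functors preserving it. A map $[m]\to[n]$ in $\Delta_0$ induces $\Ch_n\to\Ch_m$, and hence $\cF_m'\to\cF_n'$. So $[\bullet]$ and $\cF_\bullet'$ are both functors $\Delta_0\to\Cat_\varnothing$.

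A natural transformation $G\colon[\bullet]\to\cF'_\bullet$ assigns to every chain of length $n$ an $n$-simplex of $\cC$ starting at $X_0$. It does so linearly, functorially in excessive maps, and coherently with repeating any term or omitting any term other than $X_0$.

\begin{theorem}[composition]\label{simplices}
    The anima of natural transformations $G\colon[\bullet]\to\cF_\bullet'$ equipped with an isomorphism $G_1(1)\simeq\gys$ in $\cF_1'$ is contractible.
\end{theorem}

\begin{proof}
    Let $K_m\subseteq[m]$ be the subposet with the same elements and only the relations $0\le j$. For a set $J$, the cone $J^\triangleleft$ is the free object of $\Cat_\varnothing$ on $J$. Functorially in $[m]\in\Delta_0$, the poset $K_m$ is the cofiber in $\Cat_\varnothing$ of
    $$\Hom_{\Delta_0}([0],[m])^\triangleleft\to\Hom_{\Delta_0}([1],[m])^\triangleleft.$$
    By the Yoneda lemma, a map $K_\bullet\to\cF'_\bullet$ is thus an object of $\cF_1'$ whose image in $\cF_0'$ is initial. The Gysin map is such an object, since $\gys(\id_X)$ is an isomorphism. The anima in question is that of the extensions of this map along $K_\bullet\to[\bullet]$.

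    Write animas of natural transformations as limits over the twisted arrow category. Then our anima is the limit, over the maps $\alpha\colon[m]\to[n]$ in $\Delta_0$, of the animas of extensions of $K_m\to\cF_m'\to\cF_n'$ to $[m]$. By the Segal condition, the term indexed by $\alpha$ is
    $$\prod_{j=1}^{m-1}\Map_{\cF_n'}(g_{\alpha(j)},g_{\alpha(j+1)}).$$
    It is contractible by Proposition \ref{localization}.
\end{proof}

It remains to identify the edges $T_k\to T_l$ of these simplices with twisted Gysin maps.

\begin{construction}[iterated Gysin maps]
    Let $I=\{k_1<\cdots<k_r\}\subseteq\{1,\ldots,n\}$, and put $k_0=0$ and $\max\varnothing=0$. Let $\N_a$ be the restriction of $\N_{X_{k_a}/X_{k_{a-1}}}$ to $X_{k_r}$. The fiber products over $X_{k_r}$ of the maps $\bP(\N_a)\to\bP(\N_a\oplus\cO)$ form an $r$-cube of schemes. Let $T_I\in\cF_n$ be its total cofiber. By multiplicativity of Thom spaces \cite[\S 3]{AHI25},
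    $$T_I=\Th_{X_{k_r}}(\N_1\oplus\cdots\oplus\N_r).$$
    For $l>k_r$, base change $X_l\to X_{k_r}$ to each vertex of the cube and apply $\gys$. On total cofibers we get the \emph{twisted Gysin map} $T_I\to T_{I\cup\{l\}}$. Composing $r$ such maps gives the \emph{iterated Gysin map} $g_I\colon T_0\to T_I$.
\end{construction}

\begin{proposition}\label{iterated}
    The objects $g_I$ and $g_{\max I}$ of $\cF_n'$ are isomorphic.
\end{proposition}

\begin{proof}
    Passing to a subchain, we may assume that $I=\{1,\ldots,n\}$. Take $k=n$ in Construction \ref{deformation}. By Lemma \ref{tame-purity}(\ref{tame-purity:thom}), the maps $\eta$ and $\epsilon$ are isomorphisms on $T_n$ and on $T_I$. Proposition \ref{localization} gives $\beta\colon T_n\to T_I$ with $\beta g_n=g_I$. The map $\beta$ is an isomorphism if $\Phi_n\beta$ is. Since $\Phi_ng_n$ is an isomorphism, it suffices to show that $\Phi_ng_I$ is one, that is, that $g_I$ induces an isomorphism
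    $$\E_0/\partial\E_0\to T_I(\E).$$

    This is local on $Z=X_n$, so we may assume that the $\N_a$ are free and that $\N_{Z/X_j}=\bigoplus_{a>j}\N_a$, compatibly in $j$. Consider the chains
    $$V_j=\bV_Z\Big(\bigoplus_{a>j}\N_a\Big),\qquad\Pi_j=\prod_{a>j}\bP_Z(\N_a\oplus\cO),$$
    with products over $Z$. The chain $V$ is an open neighborhood of $Z$ in both $\E$ and $\Pi$. The functor $T_I$ vanishes on chains whose last term is empty. Hence, on each of $\E$, $V$ and $\Pi$, the map $g_I$ factors through one and the same map
    $$V_0/(V_0\setminus Z)\to T_I(V).$$

    Let $\partial\Pi_0$ be the union of the hyperplanes at infinity in $\Pi_0$, formed as the colimit of their intersections. The multiplicativity isomorphism $\E_0/\partial\E_0\simeq\Pi_0/\partial\Pi_0$ comes from blowups away from $V_0$, so it commutes with the maps to $V_0/(V_0\setminus Z)$; see \cite[Remark 2.20]{Tan26}. We may therefore test $g_I$ on $\Pi_0/\partial\Pi_0$, which is the tensor product of $Z$ with the Thom spaces of $n$ trivial bundles over $S$. By linearity, the $a$-th twisted Gysin map acts there by $\nu(\gys)$ on the $a$-th Thom space and by the identity on the other factors. It is an isomorphism by Theorem \ref{uniqueness}.
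\end{proof}

\begin{theorem}[Gysin cubes]\label{cubes}
    The anima of $n$-cubes in $\cF_n'$ with vertices $g_I$, for $I\subseteq\{1,\ldots,n\}$, is contractible. This cube is the pullback of the simplex of Theorem \ref{simplices} along $I\mapsto\max I$. Its edge $T_I\to T_{I\cup\{l\}}$ is the twisted Gysin map if $l>\max I$, and an isomorphism otherwise.
\end{theorem}

\begin{proof}
    By Propositions \ref{localization} and \ref{iterated}, the anima $\Map_{\cF_n'}(g_I,g_J)$ is contractible whenever $\max I\le\max J$. The anima of cubes with the given vertices is a limit, over the simplices of the cube, of products of such animas. So it is contractible. The pullback of the simplex is a point of it, by Proposition \ref{iterated}. Finally, the twisted Gysin map is a map $g_I\to g_{I\cup\{l\}}$, so it is the corresponding edge.
\end{proof}

\appendix

\section{Deforming chains in derived algebraic geometry}

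In this appendix, we justify Construction \ref{deformation}. Quasismooth blowups and their exceptional divisors are defined by a universal property. They commute with arbitrary base change, and they agree with the classical ones for regular immersions \cite[\S 4]{KR18}. They are functorial in excessive maps \cite[Remark A.8]{Tan26}.

\begin{proposition}\label{appendix}
    Keep the notation of Construction \ref{deformation}.
    \begin{enumerate}
        \item\label{appendix:functor} $\partial\E$, $\E$, $\partial\D$ and $\D$ form a commutative square of $\cP_S$-linear functors from $\Ch_n$ to $\Gm$-objects of $\Ch_n$, and $X_\bullet\to\D$ is a linear natural transformation. Each of these chains is the base change of $\D$ along a map to $\D_0$.
        \item\label{appendix:weights} Let $a\le b\le l$ and $l\ge k$. Zariski locally on $X_0$, the restriction of $\N_{\D_b/\D_a}$ to $\D_l=X_l\times\bA^1$ has a basis in which each element is either invariant or has the weight of $u^{-1}$.
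    \end{enumerate}
\end{proposition}

\begin{proof}
    As $j\le k$ varies, the closed immersions $X_k\times0\to X_j\times\bA^1$ form a $\Gm$-equivariant diagram of excessive maps, linear and functorial in $X_\bullet$. This diagram receives excessive maps from $X_k\times0\to X_j\times0$ and from $\varnothing\to X_j\times1$. Take blowups and exceptional divisors. For $j=k$ the blowdown $\D_k\to X_k\times\bA^1$ is an isomorphism and $\partial\D_k$ is empty, so we can append the terms with $j>k$. This gives all the data of (\ref{appendix:functor}) as diagrams in $\cP_S$, and the linear structure comes from base change. What remains is to check properties of these diagrams.

    Zariski locally on $X_0$, we can lift equations for each $X_{j+1}\to X_j$ to $X_0$. The chain is then a base change of the chain of coordinate subspaces $\{x_1=\cdots=x_{c_j}=0\}$ of some $\bA^N_\ZZ$. For the coordinate chain, all the schemes in Construction \ref{deformation} are smooth over $\ZZ$. The $\D_j$ are closed in $\D_0$ and transverse to $\E_0$, $\partial\D_0$, $\partial\E_0$ and the fiber over $1$, with the stated intersections. By base change, we get in general chains of quasismooth closed immersions and cartesian maps between them.

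    For the coordinate chain, $\D_k$ lies in the chart of $\D_0$ with coordinates $u,y_1,\ldots,y_N$, where $y_m=x_m/u$ for $m\le c_k$ and $y_m=x_m$ otherwise. In this chart, $\D_b\to\D_a$ is cut out by the $y_m$ with $c_a<m\le c_b$. This proves (\ref{appendix:weights}).

    Finally, we check that a map in $\Ch_n$ induces an excessive map on each $\D_{j+1}\to\D_j$. This is clear for $j\ge k$. For $j<k$, the immersion is a strict transform, and its conormal module is naturally $\N_{X_{j+1}/X_j}\otimes\cO(\E_{j+1})$ \cite[Proposition A.28]{Tan26}. By the coordinate case, its classical truncation is cut out by the image of the natural map $\cI_{X_{j+1}/X_j}|_{\D_j}\otimes\cO(\E_j)\to\cO$, where $\cI$ denotes the ideal. Excessive maps are surjective on $\N$ and on $\cI$ \cite[Remark 3.4]{Tan26}, so the induced map is excessive. The same follows for the other three chains, as they are base changes of $\D$.
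\end{proof}

\end{document}
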